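\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\ten}{\otimes}
\newcommand{\Mz}{\mathbb{M}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Index and the optimal CMLSI constant]{Index and the optimal complete logarithmic Sobolev inequality for depolarizing semigroups}
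\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal complete modified logarithmic Sobolev constant of the depolarizing semigroup, in every dimension and for every faithful invariant state. More generally, for the semigroup generated by a conditional expectation this constant is an explicit function of the Pimsner--Popa index. As applications we prove a sharp version of Mrs.\ Gerber's lemma for depolarizing channels with quantum memory, and we compute the quantum information bottleneck function of isotropic states.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Gross \cite{Gr}, logarithmic Sobolev inequalities have been a standard way to measure how fast a Markov semigroup reaches equilibrium. The best constants are known for only a few semigroups, and these serve as the models to which others are compared. On a finite set the basic model is the complete graph, studied by Diaconis and Saloff-Coste \cite{DSC}, Bobkov and Tetali \cite{BT}, and Gu and Polyanskiy \cite{GP}. Its noncommutative counterpart is the depolarizing semigroup. Kastoryano and Temme \cite{KT} found its $L_2$ logarithmic Sobolev constant, and M\"uller-Hermes, Stilck Fran\c{c}a and Wolf \cite{MFW} found its modified logarithmic Sobolev constant.

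Both models are generated by a conditional expectation. Let $M$ be a von Neumann algebra with a normal faithful finite trace $\tau$, and let $E\neq\id$ be a normal faithful conditional expectation onto a subalgebra $N$. We write $E_*$ for its adjoint with respect to $\tau$. By a \emph{density} we mean a positive invertible $\rho\in M$ with $\tau(\rho)=1$, and $D(\rho\|\si)=\tau(\rho(\ln\rho-\ln\si))$ is the relative entropy. The Fisher information of the semigroup $e^{-t(I-E)}$ is
\begin{equation}\label{fisher}
\I(\rho)=\tau\big((\rho-E_*\rho)(\ln\rho-\ln E_*\rho)\big)=D(\rho\|E_*\rho)+D(E_*\rho\|\rho).
\end{equation}
The \emph{modified logarithmic Sobolev constant} $\al(E)$ is the largest $\al$ such that
\[ \al\, D(\rho\|E_*\rho)\le \I(\rho) \]
for all densities. Equivalently, it is the best rate of exponential decay of $D(\rho\|E_*\rho)$. (Many authors write $2\al$ for our $\al$.) For $C>1$ we define
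\[ a(C)=1+\inf_{p<x<1}\frac{d(p\|x)}{d(x\|p)},\qquad p=\frac1C, \]
where $d(x\|p)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}$. The depolarizing semigroup on $\Mz_d$ with faithful invariant state $\om$ corresponds to $E_\om(x)=\tr(\om x)1$, and the result of \cite{MFW} reads $\al(E_\om)=a(\|\om^{-1}\|)$.

In quantum information theory a system may be entangled with a memory on which the noise does not act. The relevant quantity is then the \emph{complete} constant of Gao, Junge and LaRacuente \cite{GJL},
\[ \al_c(E)=\inf_{r\ge1}\al(E\ten\id_{\Mz_r}), \]
which is also the one that is stable under tensor products. For large classes of semigroups the complete constant is now known to be positive, with the correct worst case dependence on the dimension. We refer to Gao and Rouz\'e \cite{GR}, Gao, Junge, LaRacuente and Li \cite{GJLL}, and Gao and Guo \cite{GG}. Their estimates are expressed through the index of Pimsner and Popa \cite{PP} and its complete version,
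\[ C(E)=\inf\{c: x\le cE(x)\text{ for all }x\ge0\},\qquad C_{cb}(E)=\sup_r C(E\ten\id_{\Mz_r}). \]
We assume throughout that $C_{cb}(E)<\infty$.

To our knowledge the exact value of $\al_c$ has remained unknown even for the depolarizing semigroup on one qubit. The bound $\al_c\ge1$, due to Bardet \cite{Bar}, can be read off from \eqref{fisher}. Curvature methods improve on it \cite{BGJ,MWZ}, and so does an entropy comparison of Gao and Zhao (see \cite[Section 2]{GG}), which gives
\[ \al_c(E)\ge 1+\frac{C-1-\ln C}{C\ln C-C+1},\qquad C=C_{cb}(E). \]
In the other direction, Brannan, Gao and Junge \cite{BGJ} showed that $\al_c<\al$ for the qubit. There are two difficulties. First, no bound on the dimension of the memory is available in advance. Second, the proof in \cite{MFW} reduces to commuting states by rearranging $\rho$ while the reference state stays fixed, and with a memory the reference state $E_*\rho$ moves with $\rho$. Our first result settles the problem.

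\begin{theorem}\label{A}
For every faithful state $\om$ on $\Mz_d$, $d\ge2$,
\[ \al_c(E_\om)=a\big(\tr(\om^{-1})\big). \]
In particular $\al_c=a(d^2)$ for the maximally mixed state.
\end{theorem}

For the qubit this gives $\al_c=a(4)\approx1.909$, whereas $\al=2$. Theorem \ref{A} is a special case of the fact that the constant depends on nothing but the index.

\begin{theorem}\label{B}
\begin{enumerate}
\item[i)] If $E$ preserves the trace, then $\al(E)=a(C(E))$ and $\al_c(E)=a(C_{cb}(E))$.
\item[ii)] If $M$ is finite dimensional, then $\al_c(E)=a(C_{cb}(E))$ for every faithful $E$.
\end{enumerate}
In both cases $\al(E\ten\id_Q)\ge\al_c(E)$ for every finite von Neumann algebra $Q$.
\end{theorem}

It is asked in \cite{GJLL} whether matrix algebras and general von Neumann algebras, used as memories, lead to the same complete constant. For finite von Neumann algebras and the semigroups considered here, the last assertion shows that they do. Part i) also shows that $\al_c=\al$ for every weighted complete graph.

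The proof yields the whole tradeoff between input and output entropy. Let $C=C_{cb}(E)$ and $p=1/C$. For $-\frac1{C-1}\le\ka<1$ consider the channel
\[ \Phi_\ka=\ka\id+(1-\ka)E_*. \]
Define $f_\ka$ on $[0,\ln C]$ by
\[ f_\ka\big(d(x\|p)\big)=d\big(p+\ka(x-p)\,\big\|\,p\big),\qquad p\le x\le1, \]
and let $F_\ka$ be the least concave majorant of $f_\ka$.

\begin{theorem}\label{C}
Let $E$ be as in Theorem \ref{B} i) or ii). For every finite von Neumann algebra $Q$ and every density $\rho\in M\bar\ten Q$, with $\si=(E_*\ten\id)(\rho)$,
\[ D\big((\Phi_\ka\ten\id)(\rho)\,\big\|\,\si\big)\le F_\ka\big(D(\rho\|\si)\big). \]
Every point on the graph of $F_\ka$ is a limit of pairs of values attained with matrix algebras $Q$.
\end{theorem}

For the binary symmetric channel with classical memory this is Mrs.\ Gerber's lemma of Wyner and Ziv \cite{WZ}. For the depolarizing channel it says that mixtures of two isotropic states, labeled in the memory, minimize the conditional entropy of the output given that of the input.

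The argument starts from Frenkel's integral formula \cite{Fr}. It attaches to $(\rho,E_*\rho)$ a probability measure $m$ on the line, which plays the role of the law of the likelihood ratio. The bound of Gao and Zhao is what one obtains from the support of $m$ alone. The sharp constant requires a constraint on its shape. For commuting states this is an inequality of Hlawka type, but that inequality is false for matrices (see Section \ref{fail}). Our main observation is that an integrated form of it survives, and that the integrated form is enough.

The paper is organized as follows. In Section 2 we construct $m$ by counting eigenvalues. Section 3 contains the integrated Hlawka inequality. In Section 4 we reduce the entropy inequalities to two-point measures, and in Section 5 we construct extremal states and prove the three theorems. Section 6 gives applications. Examples, the counterexample and open problems are in Section 7.

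\section{Likelihood ratios and Fisher information}

\subsection{Conditional expectations}
In Sections 2--4 we work with a constant $C>1$ in one of the following two situations.
\begin{enumerate}
\item[(T)] $E$ preserves $\tau$, and $x\le CE(x)$ for all $x\ge0$.
\item[(F)] $M=M_0\ten Q$ and $E=E_0\ten\id_Q$. Here $M_0$ is finite dimensional, $E_0$ is faithful, $Q$ is a finite von Neumann algebra, and $C$ is given by \eqref{C0} below.
\end{enumerate}
We put $p=1/C$ and $q=C-1$.

In case (F) we use the standard form of $E_0$. Write $M_0=\bigoplus_lB(H_l)$, equipped with the usual trace, and identify the range $N_0$ of $E_0$ with $\bigoplus_iB(K_i)$. Decompose each $H_l$ into copies of the spaces $K_i$, and diagonalize the states which $E_0$ induces on the multiplicity spaces. This gives finitely many isometries $V_k:K_{i(k)}\to H_{l(k)}$ and weights $w_k>0$ such that the projections $P_k=V_kV_k^*$ add up to $1$, $\sum_{i(k)=i}w_k=1$ for every $i$, and
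\begin{align}
E(x)&=\sum_kV_k\Big(\sum_{i(j)=i(k)}w_jV_j^*xV_j\Big)V_k^*, \label{formE}\\
E_*(\rho)&=\sum_kw_kV_k\rho_{i(k)}V_k^*,\qquad \rho_i=\sum_{i(j)=i}V_j^*\rho V_j. \label{formE*}
\end{align}
Here $V_k$ stands for $V_k\ten1_Q$. We set
\begin{equation}\label{C0}
C=\max_l\sum_{l(k)=l}\frac1{w_k}.
\end{equation}
A positive $y\in M$ is block diagonal in $l$. Applying the Cauchy--Schwarz inequality to $y^{1/2}\xi=\sum_{l(k)=l}y^{1/2}P_k\xi$ in each block, we get
\begin{equation}\label{pinch}
y\le C\sum_kw_kP_kyP_k .
\end{equation}
By \eqref{formE} the right hand side is at most $CE(y)$. We will see in Section 5 that $C=C_{cb}(E_0)$.

Thus $CE-\id$ is positive in both cases, and hence so is $CE_*-\id$. From now on we fix a density $\rho$ and write
\[ \si=E_*\rho,\qquad X=\rho-\si. \]
Choose $0<\eps<1$ with $\rho\ge\eps\si$. Applying $CE_*-\id$ to $\rho-\eps\si$, we find
\begin{equation}\label{supp}
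-(1-\eps)\si\le X\le(1-\eps)q\,\si.
\end{equation}

\subsection{Counting eigenvalues}
The function
\[ H(b)=\tau\big((X-b\si)_+\big)=\sup_{0\le y\le1}\tau\big(y(X-b\si)\big) \]
is convex on $\mathbb R$. By \eqref{supp} it equals $-b$ for $b\le-(1-\eps)$ and vanishes for $b\ge(1-\eps)q$. Therefore $m=H''$ is a probability measure with mean zero and compact support in $(-1,q)$, and $H(b)=\int(u-b)_+\,dm(u)$. Since $\tau((-X-b\si)_+)=H(-b)-b$, we have for $b>0$
\[ H_\pm(b):=\tau\big((\pm X-b\si)_+\big)=\int(\pm u-b)_+\,dm(u). \]
If $\psi(0)=\psi'(0)=0$ and $\psi'$ is locally Lipschitz on $(-1,q)$, Taylor's formula gives
\begin{equation}\label{taylor}
\int\psi\,dm=\int_0^q\psi''(b)H_+(b)\,db+\int_0^1\psi''(-b)H_-(b)\,db.
\end{equation}
These integrals are the $f$-divergences of Hirche and Tomamichel \cite{HT}. For matrices, $m$ is a marginal of Hein\"avaara's tracial joint spectral measure \cite{He}, see also \cite{Sch}.

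We will study $m$ in the larger algebra $\hM=L_\infty(0,\infty)\bar\ten M$ with the semifinite trace $\Tr(y)=\int_0^\infty\tau(y(s))\,ds$. Define $Z\in\hM$ by
\[ Z(s)=(\si+s)^{-1/2}X(\si+s)^{-1/2}. \]
By \eqref{supp} its spectrum lies in $[-(1-\eps),(1-\eps)q]$.

The next two lemmas are known. The second is Frenkel's formula \cite{Fr}, extended to von Neumann algebras in \cite{CFLS}. Proofs by counting eigenvalues were given for matrices by Yoeli and Gour \cite{YG} and in \cite{Fwo}. We include the argument because we need the operator $Z$ itself.

\begin{lemma}\label{count}
For $b>0$ we have $\Tr\big(1_{(b,\infty)}(\pm Z)\big)=H_\pm(b)/b$.
\end{lemma}

\begin{proof}
We first recall Sylvester's law of inertia. Let $Y\in M$ be self-adjoint and $S\in M$ invertible. Let $e=1_{(0,\infty)}(S^*YS)$, and let $e'$ be the projection onto the range of $Se$. Then $e'$ is equivalent to $e$, and $\langle Y\xi,\xi\rangle>0$ for every nonzero $\xi$ in the range of $e'$. Hence $e'\wedge1_{(-\infty,0]}(Y)=0$, which implies $\tau(e)\le\tau(1_{(0,\infty)}(Y))$. By symmetry we have equality.

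We apply this to $S=(\si+s)^{-1/2}$ and $Y=\pm X-b\si-bs$, for which $S^*YS=\pm Z(s)-b$. Integrating over $s$ gives
\[ \Tr\big(1_{(b,\infty)}(\pm Z)\big)=\int_0^\infty\tau\big(1_{(bs,\infty)}(\pm X-b\si)\big)\,ds=\frac{H_\pm(b)}b. \qedhere \]
\end{proof}

\subsection{Fisher information}
Let $\varphi(u)=(1+u)\ln(1+u)-u$.

\begin{lemma}\label{frenkel}
For $-1/q\le\ka\le1$,
\[ D(\si+\ka X\|\si)=\int\varphi(\ka u)\,dm(u),\qquad D(\si\|\rho)=\int\big(u-\ln(1+u)\big)\,dm(u). \]
\end{lemma}

\begin{proof}
By \eqref{supp}, $\rho_t=\si+tX$ is a density for $t$ in a neighborhood of $[-1/q,1]$. The function $h(t)=D(\rho_t\|\si)$ satisfies $h(0)=0$ and $h'(t)=\tau(X(\ln\rho_t-\ln\si))$. The operator $(\rho_t+s)^{-1}X$ is similar to $(1+tZ(s))^{-1}Z(s)$. Hence the integral formula for the derivative of the logarithm gives
\[ h''(t)=\int_0^\infty\tau\Big(\big((\rho_t+s)^{-1}X\big)^2\Big)ds=\Tr\big(Z^2(1+tZ)^{-2}\big). \]
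The derivative of $z^2(1+tz)^{-2}$ is $2z(1+tz)^{-3}$, and the second derivative of $u^2(1+tu)^{-1}$ is $2(1+tu)^{-3}$. By Lemma \ref{count} and \eqref{taylor},
\[ h''(t)=\int_0^q\frac{2H_+(b)}{(1+tb)^3}\,db+\int_0^1\frac{2H_-(b)}{(1-tb)^3}\,db=\int\frac{u^2}{1+tu}\,dm(u). \]
The last integrand is $\partial_t^2\varphi(tu)$, and $h(0)=h'(0)=0$. This proves the first formula. The second follows from $D(\si\|\rho)=h'(1)-h(1)$.
\end{proof}

\section{Index estimates}

\subsection{Covering a projection}
The index inequality says that a projection is contained in a projection of the subalgebra which is at most $C$ times larger. This form of it is familiar from subfactor theory.

\begin{lemma}\label{cover}
Let $\hE$ be a normal trace preserving conditional expectation on a semifinite algebra, such that $y\le C\hE(y)$ for all $y\ge0$. Let $P$ be a projection of finite trace and $n$ the support of $\hE(P)$. Then $P\le n$ and $\Tr(n)\le C\Tr(P)$.
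\end{lemma}

\begin{proof}
Let $y=\hE(P)$. From $P\le Cy$ we get $P\le n$. For $\delta>0$ we also get $\|(y+\delta)^{-1/2}P\|^2\le C$, that is, $P(y+\delta)^{-1}P\le CP$. Since $(y+\delta)^{-1}$ lies in the range of $\hE$,
\[ \Tr\big(y(y+\delta)^{-1}\big)=\Tr\big(P(y+\delta)^{-1}P\big)\le C\Tr(P). \]
Now let $\delta\to0$.
\end{proof}

\subsection{An expectation which annihilates $Z$}
If $E$ does not preserve the trace, we let the weights $w_k$ act by dilations of the variable $s$. This is an elementary version of passing to the crossed product by the modular group.

\begin{lemma}\label{hatE}
There is a normal $\Tr$-preserving conditional expectation $\hE$ on $\hM$ such that $\hE(Z)=0$ and $y\le C\hE(y)$ for all $y\ge0$.
\end{lemma}

\begin{proof}
In case (T) we take $\hE=\id\ten E$. The index inequality persists because $L_\infty(0,\infty)$ is commutative. Moreover $\hE(Z)=0$, since $\si\in N$ and $E(X)=0$.

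In case (F), let $y\in\hM$, and let $n=(n_i)$ with $n_i\in L_\infty(0,\infty)\bar\ten B(K_i)\bar\ten Q$. We define
\[ R_i(y)(t)=\sum_{i(k)=i}w_kV_k^*\,y(w_kt)\,V_k,\qquad \iota(n)(s)=\sum_kV_k\,n_{i(k)}(s/w_k)\,V_k^*. \]
The map $\iota$ is a normal unital $^*$-homomorphism. The map $R=(R_i)$ is normal, unital and completely positive, and $R\iota=\id$. Hence $\hE=\iota R$ is a normal conditional expectation. We write $\tau$ also for the trace $\tr\ten\tau_Q$ on $B(K_i)\ten Q$. For $y\ge0$, two changes of variable give
\[ \Tr(\hE y)=\sum_i\int_0^\infty\tau\big(R_i(y)(t)\big)dt=\sum_k\int_0^\infty\tau\big(V_k^*y(s)V_k\big)ds=\Tr(y). \]
Keeping only the $k$-th summand of $R_{i(k)}(y)(s/w_k)$ and using \eqref{pinch}, we obtain
\[ \hE(y)(s)\ge\sum_kw_kP_k\,y(s)\,P_k\ge\frac{y(s)}C. \]
Finally, \eqref{formE*} shows that $V_k^*(\si+w_kt)^{-1/2}=w_k^{-1/2}(\rho_{i(k)}+t)^{-1/2}V_k^*$. Therefore
\[ R_i(Z)(t)=(\rho_i+t)^{-1/2}\Big(\sum_{i(k)=i}V_k^*XV_k\Big)(\rho_i+t)^{-1/2}. \]
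The sum in the middle equals $\rho_i-\sum_{i(k)=i}w_k\rho_i=0$.
\end{proof}

\subsection{The integrated Hlawka inequality}
We can now show that a positive deviation of the likelihood ratio has to be balanced by a negative deviation which is at least $1/q$ times as large.

\begin{prop}\label{key}
For every $r>0$,
\[ \int_{qr}^\infty H_+(b)\,\frac{db}b\le\int_r^\infty H_-(b)\,\frac{db}b. \]
\end{prop}

\begin{proof}
By Lemma \ref{count} the two sides are $\Tr((Z-qr)_+)$ and $\Tr((-Z-r)_+)$, and $P=1_{(qr,\infty)}(Z)$ has finite trace. Let $\hE$ be given by Lemma \ref{hatE}, and let $n$ be the support of $\hE(P)$. By Lemma \ref{cover}, $P'=n-P$ is a projection with $\Tr(P')\le q\Tr(P)$. Since $\Tr(nZ)=\Tr(n\hE(Z))=0$, we have $\Tr(P'Z)=-\Tr(PZ)$. Hence
\[ \Tr\big((-Z-r)_+\big)\ge\Tr\big(P'(-Z-r)\big)\ge\Tr(PZ)-qr\Tr(P)=\Tr\big((Z-qr)_+\big). \qedhere \]
\end{proof}

We write $u_\pm=\max(\pm u,0)$.

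\begin{cor}\label{gcor}
Let $g$ be a function on $[0,1)$ with $g(0)=g'(0)=0$ and locally Lipschitz derivative. Suppose that $\gamma(b)=b\,g''(b)$ is nonnegative and nondecreasing. Then
\[ q\int g(u_+/q)\,dm(u)\le\int g(u_-)\,dm(u). \]
\end{cor}

\begin{proof}
We may take $\gamma$ right continuous, and $\gamma(0)=0$. By \eqref{taylor} and Fubini's theorem the left hand side is
\[ \int_0^q\gamma(b/q)H_+(b)\,\frac{db}b=\int_{(0,1)}\Big(\int_{qr}^\infty H_+(b)\,\frac{db}b\Big)d\gamma(r). \]
In the same way the right hand side is $\int_{(0,1)}\big(\int_r^\infty H_-(b)\frac{db}b\big)d\gamma(r)$. The assertion follows from Proposition \ref{key}.
\end{proof}

\section{Reduction to two points}

For $0\le u<q$ let
\[ m_u=p\,\delta_u+(1-p)\,\delta_{-u/q}. \]
These measures give equality in Proposition \ref{key}. The next result shows that they are extremal for a class of functions which contains all those we need.

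\begin{theorem}\label{two}
Let $\psi\in C^2(-1,q)$ with $\psi(0)=\psi'(0)=0$. Suppose that $k(u)=(1+u)\psi''(u)$ is nonincreasing, and positive near $-1$. Then
\[ \int\psi\,dm\ge\inf_{0\le u<q}\int\psi\,dm_u. \]
\end{theorem}

\begin{proof}
Let $c$ be the infimum. Then $c\le0$, and we may assume that $c$ is finite. By definition,
\begin{equation}\label{cdef}
\psi(u)+q\,\psi(-u/q)\ge Cc\qquad\text{for }0\le u<q.
\end{equation}

We first choose a tangent line. The tangent to $\psi$ at $-v$ takes the value $J(v)=\psi(-v)+v\psi'(-v)$ at the origin. We have
\[ J(0)=0,\qquad J'(v)=-\frac{v\,k(-v)}{1-v}. \]
Let $v_0=\inf\{v\in[0,1):k(-v)\ge0\}$. Then $v_0<1$, and $J$ is nondecreasing on $[0,v_0]$, so that $J(v_0)\ge0\ge c$. Near $v=1$ the function $k(-v)$ is bounded below by a positive constant, and hence $J(v)\to-\infty$ as $v\to1$. Thus there is $v\in[v_0,1)$ with $J(v)=c$. Let $T$ be the tangent to $\psi$ at $-v$, so that $T(0)=c$.

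Next we define
\[ g(b)=\begin{cases}0,&0\le b\le v,\\ \psi(-b)-T(-b),&v\le b<1.\end{cases} \]
For $b>v$ we have $b\,g''(b)=\frac b{1-b}\,k(-b)$, which is nonnegative and nondecreasing. By Corollary \ref{gcor},
\[ \int\psi\,dm\ge\int\tilde\psi\,dm,\qquad\text{where}\quad\tilde\psi(u)=\psi(u)-g(u_-)+q\,g(u_+/q). \]
Since $m$ has mean zero, $\int T\,dm=c$. It remains to show that $\tilde\psi\ge T$.

For $u\le-v$ we have $\tilde\psi(u)=T(u)$. For $u\ge qv$ we use \eqref{cdef} and the identity $T(u)+qT(-u/q)=CT(0)$ to get
\[ \tilde\psi(u)=\psi(u)+q\,\psi(-u/q)-q\,T(-u/q)\ge Cc-q\,T(-u/q)=T(u). \]
On $[-v,qv]$ we have $\tilde\psi=\psi$. The function $\psi-T$ and its derivative vanish at $-v$, and by the previous line $\psi-T\ge0$ at $qv$. Its second derivative has the sign of $k$. Thus $\psi-T$ is convex on some interval $[-v,u_0]$ and concave on $[u_0,qv]$, where either interval may be a point. It is nonnegative on the first interval by convexity. It is nonnegative on the second by concavity, because it is nonnegative at both endpoints.
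\end{proof}

Let us translate this into entropies. With $x=p(1+u)$ we have $1-u/q=\frac{1-x}{1-p}$, and therefore
\begin{equation}\label{binary}
\int\varphi(\ka\,\cdot)\,dm_u=d\big(p+\ka(x-p)\,\big\|\,p\big),\qquad\int\big(t-\ln(1+t)\big)\,dm_u(t)=d(p\|x).
\end{equation}

\begin{cor}\label{lin}
For $\beta>0$ and $-1/q\le\ka<1$,
\begin{align}
D(\si\|\rho)-\beta D(\rho\|\si)&\ge\inf_{p\le x<1}\big[d(p\|x)-\beta\,d(x\|p)\big],\label{lin1}\\
D(\si+\ka X\|\si)-\beta D(\rho\|\si)&\le\sup_{p\le x<1}\big[d\big(p+\ka(x-p)\,\big\|\,p\big)-\beta\,d(x\|p)\big].\label{lin2}
\end{align}
\end{cor}

\begin{proof}
For $\psi(u)=u-\ln(1+u)-\beta\varphi(u)$ we find $k(u)=\frac1{1+u}-\beta$. For $\psi(u)=\beta\varphi(u)-\varphi(\ka u)$ we find
\[ k(u)=\beta-\ka^2\,\frac{1+u}{1+\ka u}, \]
and the fraction has derivative $(1-\ka)(1+\ka u)^{-2}>0$. Both functions $k$ are nonincreasing, and positive near $-1$. Now combine Theorem \ref{two}, Lemma \ref{frenkel} and \eqref{binary}.
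\end{proof}

\section{Extremal states}

Fix $x\in[p,1)$ and $\ka\in[-1/q,1)$. We say that $x$ is \emph{attainable} if there are densities $\rho$, with $\si=E_*\rho$, for which the triple
\[ \big(D(\rho\|\si),\ D(\si\|\rho),\ D(\Phi_\ka\rho\|\si)\big) \]
comes arbitrarily close to $\big(d(x\|p),\,d(p\|x),\,d(p+\ka(x-p)\|p)\big)$.

The states constructed below are invertible only in a corner $nMn$, where $n\in N$ is a projection. This does not matter. Indeed, let $\si'$ be the normalization of $(1-n)E_*(1)(1-n)$, which is fixed by $E_*$. Then $(1-\delta)\rho+\delta\si'$ is invertible, and passing to it multiplies all three entropies by $1-\delta$.

\subsection{Finite dimensional algebras}

\begin{lemma}\label{extF}
In case (F) the constant \eqref{C0} equals $C_{cb}(E_0)$, and every $x$ is attainable with a matrix algebra $Q$.
\end{lemma}

\begin{proof}
Let $l$ attain the maximum in \eqref{C0}, let $S=\{k:l(k)=l\}$, and let $Q=B(\ell_2(S))$ with the usual trace. Choose unit vectors $\xi_i\in K_i$. Then
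\[ \zeta=\sum_{k\in S}(Cw_k)^{-1/2}\,V_k\xi_{i(k)}\ten\ket k \]
is a unit vector in $H_l\ten\ell_2(S)$. Let $e=\kb\zeta$ and $\si=E_*e$. In the notation of \eqref{formE*},
\[ e_i=\sum_{k\in S,\ i(k)=i}(Cw_k)^{-1}\kb{\xi_i}\ten\kb k. \]
Hence each summand of $\zeta$ is an eigenvector of $\si$ with eigenvalue $1/C$, and so $\si e=p\,e$. In particular $e\le cE_*e$ forces $c\ge C$. Together with \eqref{pinch} this gives $C=C_{cb}(E_0)$.

Now put
\[ \rho_x=\si+\frac{x-p}{1-p}(e-\si)=x\,e+\frac{1-x}{1-p}\,\si(1-e). \]
This state commutes with $\si$ and satisfies $E_*\rho_x=\si$. Its likelihood ratio with respect to $\si$ is $x/p$ on $e$ and $\frac{1-x}{1-p}$ on $1-e$, and $\tau(\si e)=p$. The three entropies therefore have the required values. Finally, the support of $\si$ lies in $N$ by \eqref{formE*}.
\end{proof}

\subsection{Trace preserving expectations}
Here we use approximate Jones projections, in the spirit of \cite{PP}.

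\begin{lemma}\label{extT}
Let $E$ preserve the trace. If $C=C(E)$, then every $x$ is attainable in $M$. If $C=C_{cb}(E)$, then every $x$ is attainable using the algebras $M\ten\Mz_r$.
\end{lemma}

\begin{proof}
Let $1<c<C$. In the second case we replace $M$ by $M\ten\Mz_r$, with $r$ so large that the index exceeds $c$. There are $y\ge0$ and $\delta>0$ such that $y\not\le c(E(y)+\delta)$. The element
\[ z=(E(y)+\delta)^{-1/2}\,y\,(E(y)+\delta)^{-1/2} \]
satisfies $E(z)\le1$, and $f=1_{(c,\infty)}(z)$ is a nonzero projection with $cf\le z$. Thus $cE(f)\le n$, where $n$ is the support of $E(f)$. Let $\tau_n$ be the normalized trace of $nMn$. Together with Lemma \ref{cover} we get $f\le n$ and
\begin{equation}\label{jones}
\frac1C\le\tau_n(f)\le\frac1c,\qquad\|n-cE(f)\|_{L_1(\tau_n)}\le1-\frac cC.
\end{equation}
Let $\theta=\frac{x-p}{1-p}$ and $Y=\theta c\,(f-E(f))$. Since $0\le f\le CE(f)$, we have $-\theta n\le Y\le\theta q\,n$. We take $\rho=(n+Y)/\tau(n)$, so that $\si=n/\tau(n)$. The three entropies are the integrals of $\varphi(t)$, $t-\ln(1+t)$ and $\varphi(\ka t)$ against the distribution of $Y$ with respect to $\tau_n$. We have
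\[ Y=\theta(cf-n)+\theta(n-cE(f)). \]
By \eqref{jones} the moments of $Y$ converge to those of $m_{\theta q}$ as $c\to C$. The three functions are continuous on $[-\theta,\theta q]$, and $p(1+\theta q)=x$. We conclude with \eqref{binary}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{B}]
In both situations (T) and (F), inequality \eqref{lin1} with $\beta=a(C)-1$ gives
\[ D(\si\|\rho)\ge(a(C)-1)\,D(\rho\|\si). \]
(For $\beta=0$ there is nothing to prove.) By \eqref{fisher} this means $\al\ge a(C)$.

If $E$ preserves the trace, then (T) holds for $E$ with $C=C(E)$. It also holds for $E\ten\id_Q$ with $C=C_{cb}(E)$, because $C_{cb}(E)E-\id$ is normal and completely positive. If $M$ is finite dimensional, then (F) holds for $E\ten\id_Q$, with $C=C_{cb}(E)$ by Lemma \ref{extF}. This proves all the lower bounds. The matching upper bounds follow from Lemmas \ref{extF} and \ref{extT} by taking the infimum over $x$.
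\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $E_\om$ the $V_k$ are the eigenvectors of $\om$ and the $w_k$ are its eigenvalues. Hence \eqref{C0} equals $\tr(\om^{-1})$, and Theorem \ref{B} ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $D(\rho\|\si)\le\ln C$ because $\rho\le C\si$. The function $f_\ka$ is continuous and nondecreasing, and hence
\[ F_\ka(t)=\inf_{\beta>0}\Big(\beta t+\max_s\,[f_\ka(s)-\beta s]\Big). \]
So the inequality follows from \eqref{lin2}. By Lemmas \ref{extF} and \ref{extT}, every point on the graph of $f_\ka$ is a limit of attained pairs. Every point on the graph of $F_\ka$ is a convex combination of two such points. A convex combination of attained pairs is attained by the weighted direct sum of the two densities, with the summands placed in orthogonal blocks of a larger matrix algebra $Q$.
\end{proof}

\section{Applications}

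In the first two applications all algebras are finite dimensional. Both sides of the inequality in Theorem \ref{C} are then continuous in $\rho$, so that it holds for all states.

\subsection{Many qudits with a memory}
Let $\Phi_\ka(\rho)=\ka\rho+(1-\ka)\tr(\rho)\om$ on $\Mz_d$, and let $F_\ka$ be formed with $C=\tr(\om^{-1})$. This map is completely positive for $-\frac1{C-1}\le\ka<1$, because it is a convex combination of $\id$ and $(CE_*-\id)/(C-1)$.

\begin{cor}
For every state $\rho$ on $n$ qudits $A_1,\dots,A_n$ and a memory $R$,
\[ \frac1nD\big((\Phi_\ka^{\ten n}\ten\id)(\rho)\,\big\|\,\om^{\ten n}\ten\rho_R\big)\le F_\ka\Big(\frac1nD(\rho\,\|\,\om^{\ten n}\ten\rho_R)\Big). \]
\end{cor}

\begin{proof}
Let $B_j$ be the output of the $j$-th channel, and let $t_j=D(\rho_{A_{\le j}R}\|\om\ten\rho_{A_{<j}R})$. By the chain rule, $\sum_jt_j=D(\rho\|\om^{\ten n}\ten\rho_R)$. The output entropy splits in the same way. By data processing and Theorem \ref{C} with memory $A_{<j}R$, its $j$-th term satisfies
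\[ D(\rho_{B_{\le j}R}\|\om\ten\rho_{B_{<j}R})\le D(\rho_{B_jA_{<j}R}\|\om\ten\rho_{A_{<j}R})\le F_\ka(t_j). \]
We sum over $j$ and use the concavity of $F_\ka$.
\end{proof}

For $\om=1/d$ this reads
\[ \frac1nH(B^n|R)\ge\ln d-F_\ka\Big(\ln d-\frac1nH(A^n|R)\Big),\qquad C=d^2. \]

\subsection{The information bottleneck}
Let $A$ be a maximally mixed qudit and $B$ the output of $\Phi_\ka$, with $\om=1/d$. Then $B$ and the system purifying $A$ are in an isotropic state. The quantum information bottleneck function of this source (see Datta, Hirche and Winter \cite{DHW}) is
\[ \mathrm{IB}(t)=\sup\{I(B;W):\rho_A=1/d,\ I(A;W)\le t\}. \]
The supremum runs over states $\rho_{AW}$ with $W$ of arbitrary finite dimension. Unbounded reference systems are also the obstacle to computing the related contraction coefficients in \cite{HGNW}.

\begin{cor}
For $0\le t\le2\ln d$ we have $\mathrm{IB}(t)=F_\ka(t)$, with $C=d^2$. The supremum is attained with $\dim W=2d$.
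\end{cor}

\begin{proof}
If $\rho_A=1/d$, then $I(A;W)=D(\rho\|E_*\rho)$ and $I(B;W)=D(\Phi_\ka\rho\|E_*\rho)$. Theorem \ref{C} gives the upper bound. The vector $\zeta$ in Lemma \ref{extF} is maximally entangled, so the states $\rho_x$, $p\le x\le1$, are isotropic and have marginal $1/d$. A direct sum of two of them attains $F_\ka(t)$.
\end{proof}

\subsection{Gradient comparison}
Let $L$ generate a trace symmetric quantum Markov semigroup on a finite dimensional algebra, and let $E$ be the trace preserving expectation onto its fixed points. Gao, Junge and LaRacuente \cite[Section 2]{GJL} proved the following. If the gradient forms satisfy $\la\Gamma_{I-E}\le_{cp}\Gamma_L$, then the Fisher information of $L$ is at least $\la\I$ on every matrix level. Hence the complete constant of $L$ is at least $\la$. Theorem \ref{B} gives the best constant in this criterion.

\begin{cor}
If $\la\Gamma_{I-E}\le_{cp}\Gamma_L$, then the complete modified logarithmic Sobolev constant of $L$ is at least $\la\,a(C_{cb}(E))$. Equality holds for $L=\la(I-E)$.
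\end{cor}

\section{Examples and counterexamples}

\subsection{Graphs and dephasing}
Let $E$ be integration against a strictly positive probability measure $\mu$ on a finite set. Then $C(E)=C_{cb}(E)=1/\min\mu$, and hence
\[ \al_c=\al=a(1/\min\mu). \]
Thus matrix valued functions on a complete graph satisfy the scalar inequality with the same constant. By tensorization this remains true on products of complete graphs. For the expectation of $\Mz_d$ onto its diagonal both indices equal $d$, so that $\al_c=\al=a(d)$.

\subsection{Bounded memory and subfactors}
For $\om=1/d$ the index of $E_\om\ten\id_{\Mz_r}$ is $d\min(d,r)$. Therefore
\[ \al(E_\om\ten\id_{\Mz_r})=a\big(d\min(d,r)\big), \]
which passes from the value of \cite{MFW} at $r=1$ to the complete constant at $r=d$. For an inclusion $N\subset M$ of $\mathrm{II}_1$ factors of finite Jones index, both indices equal $[M:N]$ by \cite{PP}. In this case $\al_c=\al=a([M:N])$.

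\subsection{Failure of the pointwise Hlawka inequality}\label{fail}
For scalar functions on three equally likely points, the proof of Proposition \ref{key} applies directly to $X$ and gives $H_+(2r)\le H_-(r)$ for all $r>0$. This is a form of Hlawka's inequality. It fails for functions with values in $\Mz_2$. Let $\ket\pm=(\ket0\pm\ket1)/\sqrt2$, let $\delta>0$, and put
\[ Y_1=\kb0+\delta,\qquad Y_2=\kb1+\delta,\qquad Y_3=-\kb++\delta. \]
Their sum is $S=\kb-+3\delta$. Define $X_i=Y_i-S/3$ and $\si=S/(3r)$. Then $\sum_iX_i=0$, and $\rho=\si+X$ is positive and invertible for small $r$. We have
\[ X_i-2r\si=Y_i-S,\qquad -X_i-r\si=-Y_i. \]
As $\delta\to0$ we find $\sum_i\tr(Y_i-S)_+\to\sqrt2$ and $\sum_i\tr(-Y_i)_+\to1$. Normalizing $\rho$ does not change the ratio, so $H_+(2r)>H_-(r)$ for small $\delta$. The integration in Proposition \ref{key} therefore cannot be omitted.

\subsection{Open problems}
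Our method uses that all states involved lie on the line through $\rho$ and $E_*\rho$. It does not answer the following questions.

\begin{prob}
1) Do the ordinary and the complete constant agree for every reversible classical Markov chain?

2) Is $\al(E)=a(C(E))$ for every faithful conditional expectation on a matrix algebra? This holds in the primitive case by \cite{MFW}, and in the trace preserving case by Theorem \ref{B}.

3) What is the complete constant of a Pauli semigroup on one qubit with unequal rates?
\end{prob}

\begin{thebibliography}{GJLL}

\bibitem[Bar]{Bar} I. Bardet, \emph{Estimating the decoherence time using non-commutative functional inequalities}, arXiv:1710.01039.

\bibitem[BT]{BT} S. Bobkov and P. Tetali, \emph{Modified logarithmic Sobolev inequalities in discrete settings}, J. Theoret. Probab. 19 (2006).

\bibitem[BGJ]{BGJ} M. Brannan, L. Gao and M. Junge, \emph{Complete logarithmic Sobolev inequalities via Ricci curvature bounded below}, Adv. Math. 394 (2022), arXiv:2007.06138.

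\bibitem[CFLS]{CFLS} R. Correa da Silva, M. B. Fr\"ob, G. Lechner and L. Sangaletti, \emph{Integral representations of $f$-divergences for general von Neumann algebras}, arXiv:2607.05195.

\bibitem[DHW]{DHW} N. Datta, C. Hirche and A. Winter, \emph{Convexity and operational interpretation of the quantum information bottleneck function}, arXiv:1810.03644.

\bibitem[DSC]{DSC} P. Diaconis and L. Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. 6 (1996).

\bibitem[Fr]{Fr} P. E. Frenkel, \emph{Integral formula for quantum relative entropy implies data processing inequality}, Quantum 7 (2023), 1102.

\bibitem[Fwo]{Fwo} \emph{Frenkel's formula without complex analysis}, arXiv:2612.11682.

\bibitem[GG]{GG} L. Gao and J. Guo, \emph{Tight entropy contraction beyond detailed balance}, arXiv:2609.24953.

\bibitem[GJL]{GJL} L. Gao, M. Junge and N. LaRacuente, \emph{Fisher information and logarithmic Sobolev inequality for matrix-valued functions}, Ann. Henri Poincar\'e 21 (2020).

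\bibitem[GJLL]{GJLL} L. Gao, M. Junge, N. LaRacuente and H. Li, \emph{Complete positivity order and relative entropy decay}, Forum Math. Sigma 13 (2025), arXiv:2209.11684.

\bibitem[GR]{GR} L. Gao and C. Rouz\'e, \emph{Complete entropic inequalities for quantum Markov chains}, Arch. Ration. Mech. Anal. 245 (2022), 183--238.

\bibitem[Gr]{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975).

\bibitem[GP]{GP} Y. Gu and Y. Polyanskiy, \emph{Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems}, Comm. Math. Phys. 404 (2023).

\bibitem[He]{He} O. Hein\"avaara, \emph{Tracial joint spectral measures}, Invent. Math. 239 (2025).

\bibitem[HGNW]{HGNW} C. Hirche, I. George, T. Nuradha and M. M. Wilde, \emph{Conditional contraction coefficients and their applications to quantum networks}, arXiv:2608.27171.

\bibitem[HT]{HT} C. Hirche and M. Tomamichel, \emph{Quantum R\'enyi and $f$-divergences from integral representations}, Comm. Math. Phys. 405 (2024), arXiv:2306.12343.

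\bibitem[KT]{KT} M. J. Kastoryano and K. Temme, \emph{Quantum logarithmic Sobolev inequalities and rapid mixing}, J. Math. Phys. 54 (2013).

\bibitem[MFW]{MFW} A. M\"uller-Hermes, D. Stilck Fran\c{c}a and M. M. Wolf, \emph{Relative entropy convergence for depolarizing channels}, J. Math. Phys. 57 (2016), arXiv:1508.07021.

\bibitem[MWZ]{MWZ} F. M\"unch, M. Wirth and H. Zhang, \emph{Intertwining curvature bounds for graphs and quantum Markov semigroups}, preprint, 2024.

\bibitem[PP]{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[Sch]{Sch} L. Schmitt, \emph{Relative entropy representations via tracial joint spectral measures}, arXiv:2609.12547.

\bibitem[WZ]{WZ} A. D. Wyner and J. Ziv, \emph{A theorem on the entropy of certain binary sequences and applications I}, IEEE Trans. Inform. Theory 19 (1973).

\bibitem[YG]{YG} G. Yoeli and G. Gour, \emph{A half-page proof of Frenkel's integral formula}, arXiv:2612.06196.

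\end{thebibliography}

\end{document}
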